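\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Commutators, Straight Cuts, and a Nearly Sharp Bound for the Third Eigenvalue of a Membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Dirichlet eigenvalues of every bounded open set in the plane satisfy $\lam_3/\lam_1<13/4$. Known inequalities give about $3.62$, and the largest value found numerically is $3.202$. The exact supremum remains unknown. The proof applies a double commutator identity to explicit multipliers which vanish on three straight lines. All the calculations can be checked by hand.
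\end{abstract}

\section{Introduction}

Let $0<\lam_1\le\lam_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian in a non-empty bounded open set $\Om\subset\R^2$. The study of the possible values of $\lam_2/\lam_1$ and $\lam_3/\lam_1$ goes back to Payne, P\'olya and Weinberger \cite{PPW}, who proved in 1956 that $\lam_2\le3\lam_1$ and $\lam_2+\lam_3\le6\lam_1$. The sharp forms of both estimates are now known. Ashbaugh and Benguria \cite{AB92} showed that
\begin{equation*}\label{AB}
\lam_2\le\Lambda\lam_1,\qquad \Lambda=j_{1,1}^2/j_{0,1}^2\approx2.539,\tag{AB}
\end{equation*}
where $j_{\nu,1}$ is the first positive zero of $J_\nu$. The inequality
\begin{equation*}\label{S}
\lam_2+\lam_3\le2\Lambda\lam_1\tag{S}
\end{equation*}
was established very recently by Huang, Song, Zhou and Zou \cite{HSZZ2}; see their paper for the related work of Tanaka and of Chen and Yang. In both cases the disk is extremal. The same four authors \cite{HSZZ1} proved that $\lam_{m+1}\le\Lambda\lam_m$ for every $m$.

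The remaining problem of this group is to find
\[
M=\sup_{\Om\subset\R^2}\frac{\lam_3}{\lam_1},
\]
see \cite[Section 3.2]{Ash}. Here the disk is far from optimal. The rectangle with sides $\sqrt8$ and $\sqrt3$ gives $35/11\approx3.182$, and the extensive computations of Levitin and Yagudin \cite{LY} suggest that $M\approx3.202$.

Upper bounds for $M$ were obtained by Brands \cite{Br}, Hile and Protter \cite{HP} and Marcellini \cite{Ma}, and then by Ashbaugh and Benguria \cite{AB96}, who reached $3.831$. One can now do better by combining \eqref{S} with the case $m=2$ of Yang's inequality (see \cite{Ash,HS}),
\begin{equation*}\label{Y}
(\lam_3-\lam_1)(\lam_3-3\lam_1)+(\lam_3-\lam_2)(\lam_3-3\lam_2)\le0.\tag{Y}
\end{equation*}
This gives a bound close to $3.62$, and we know of no better explicit one.

Our main result is the following.

\begin{thm}\label{main}
For every non-empty bounded open set $\Om\subset\R^2$,
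\begin{equation}\label{eq:main}
\frac{\lam_3}{\lam_1}<\frac{13}{4}.
\end{equation}
Consequently, $35/11\le M\le13/4$.
\end{thm}

We do not determine $M$ exactly. The bound $3.25$ exceeds the numerical value of \cite{LY} by $1.5\%$, and it reduces the length of the interval between $35/11$ and the best upper bound from about $0.44$ to less than $0.07$.

The proof uses none of \eqref{AB}, \eqref{S}, \eqref{Y}. At the rectangle just mentioned, the third eigenvalue is double: one eigenfunction vanishes on the long axis, and another on two lines perpendicular to it. An arbitrary $\Om$ admits three lines which can serve in place of these. Every function vanishing on the first line, or on the other two, then gives an upper bound for $\lam_3-\lam_1$ in terms of the first eigenfunction. We eliminate the eigenfunction by adding a square, chosen so that the resulting integrand has a fixed sign.

The first line, and the scheme of combining cuts with a square, are taken from \cite{HSZZ2}; for the disk the square appears in \cite{SZ}. What we add is the pair of parallel cuts, together with one explicit system of multipliers which works whatever the distance between these two cuts may be.

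Section 2 contains the integral inequalities and Section 3 the choice of the lines. The multipliers are constructed in Section 4, and Theorem~\ref{main} is proved in Section 5.

\section{Estimates for a Single Eigenfunction}

All functions are real, and $\|\cdot\|$ is the norm in $L^2$. We fix a normalized first eigenfunction $u\in H^1_0(\Om)$ and extend it by zero. Put
\[
Q(\varphi)=\|\nabla\varphi\|^2-\lam_3\|\varphi\|^2 .
\]
We call an open set $O\subset\R^2$ \emph{thin} if $Q\ge0$ on $C_0^\infty(\Om\cap O)$, and hence on $H^1_0(\Om\cap O)$. In particular, a set disjoint from $\Om$ is thin.

\begin{lem}\label{lem:comm}
If $F$ is locally Lipschitz on $\R^2$, then $Fu\in H_0^1(\Om)$ and
\begin{equation}\label{eq:comm}
\|\nabla(Fu)\|^2-\lam_1\|Fu\|^2=\int|\nabla F|^2u^2 .
\end{equation}
\end{lem}

\begin{rem}
This standard formula is the weak form of the sum rule for the double commutator $[[-\Delta,F],F]=-2|\nabla F|^2$; see \cite{HS} and \cite[Theorem 2.2]{LP}.
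\end{rem}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
We have $|\nabla(Fu)|^2=\nabla u\cdot\nabla(F^2u)+|\nabla F|^2u^2$. Integrate, and test the equation for $u$ with $F^2u$.
\end{proof}

\begin{cor}\label{cor:gap}
Suppose that finitely many lines divide the plane into thin open parts, and that a locally Lipschitz function $F$ vanishes on these lines. Then
\begin{equation}\label{eq:gap}
(\lam_3-\lam_1)\int F^2u^2\le\int|\nabla F|^2u^2 .
\end{equation}
\end{cor}

\begin{proof}
Let $F_\varepsilon=\max(|F|-\varepsilon,0)$. The function $F_\varepsilon u$ vanishes near the lines, so its restriction to each part $O$ belongs to $H_0^1(\Om\cap O)$. Thus $Q(F_\varepsilon u)\ge0$. Apply \eqref{eq:comm}, note that $|\nabla F_\varepsilon|\le|\nabla F|$, and let $\varepsilon\to0$.
\end{proof}

The next statement is a version of \cite[Lemma 2.3]{HSZZ2} in which the vector field may jump.

\begin{lem}\label{lem:square}
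Let $k$ be a Lipschitz function and $\m=(m_1,m_2)$ a bounded measurable vector field on the $(x,y)$-plane. Suppose that $k\m$ is Lipschitz in each of the parts into which finitely many lines $x=c_i$ divide the plane, and that
\[
\sigma_i(y):=(km_1)(c_i+0,y)-(km_1)(c_i-0,y)\ge0 .
\]
Then, with the divergence taken pointwise,
\begin{equation}\label{eq:square}
\int\Bigl(\lam_1k^2+|\nabla k+\m|^2-\diver(k\m)\Bigr)u^2\ge0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:comm} with $F=k$,
\[
0\le\|\nabla(ku)+\m u\|^2=\int\bigl(\lam_1k^2+|\nabla k+\m|^2\bigr)u^2+\int k\m\cdot\nabla(u^2).
\]
Since $u\in H^1(\R^2)$ has compact support, the last integral equals
\[
-\int\diver(k\m)\,u^2-\sum_i\int\sigma_i(y)\,u(c_i,y)^2\,dy .
\]
Each integral in the sum is non-negative.
\end{proof}

\section{The Choice of Three Lines}

The first lemma is the case $n=i=2$ of \cite[Lemma 2.1]{HSZZ2}. We reproduce their argument for completeness.

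\begin{lem}\label{lem:one}
There is a line which divides the plane into two thin half-planes.
\end{lem}

\begin{proof}
Suppose there is none. For $p=(e,c)$ on the unit sphere $S^2\subset\R^2\times\R$, put $\ell_p(z)=e\cdot z-c$. For each $p$ there is $\varphi\in C_0^\infty(\Om)$ with $Q(\varphi)<0$ such that $\ell_p$ has no zeros on $\supp\varphi$. (If $e=0$, the last condition is automatic.) By compactness we can select finitely many functions $\varphi_i\in C_0^\infty(\Om)$ with $Q(\varphi_i)<0$ such that the even continuous functions
\[
\delta_i(p)=\min_{\supp\varphi_i}|\ell_p|
\]
have no common zero. Set
\[
\Phi_p=\sgn(\ell_p)\Bigl(\sum_i\delta_i(p)^2\varphi_i^2\Bigr)^{1/2}.
\]
The square root vanishes near $\{\ell_p=0\}$. Hence $\Phi_p\in H_0^1(\Om)$, and the Cauchy--Schwarz inequality gives
\[
Q(\Phi_p)\le\sum_i\delta_i(p)^2Q(\varphi_i)<0 .
\]
The map $p\mapsto\Phi_p$ is odd, and it is continuous into $L^2$ by dominated convergence. By the Borsuk--Ulam theorem, some $\Phi_p$ is orthogonal to the first two eigenfunctions. Then $Q(\Phi_p)\ge0$, a contradiction.
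\end{proof}

For two parallel lines the direction may be prescribed.

\begin{lem}\label{lem:two}
In any Cartesian coordinates $(x,y)$ there are $x_-\le x_+$ such that the sets $\{x<x_-\}$, $\{x_-<x<x_+\}$ and $\{x>x_+\}$ are thin.
\end{lem}

\begin{proof}
If $\lam_3=\lam_1$, every open set is thin. Otherwise the numbers
\[
x_-=\sup\{c:\ \{x<c\}\text{ is thin}\},\qquad x_+=\inf\{c:\ \{x>c\}\text{ is thin}\}
\]
are finite. The half-planes $\{x<x_-\}$ and $\{x>x_+\}$ are thin, because test functions have compact support. If $x_+\le x_-$, we replace $x_-$ by $x_+$ and are done.

Let $x_-<x_+$, and suppose that the strip is not thin. Then $Q$ is negative at a test function supported in $\{x_-+\varepsilon<x<x_+-\varepsilon\}$ for some $\varepsilon>0$. Neither $\{x<x_-+\varepsilon\}$ nor $\{x>x_+-\varepsilon\}$ is thin. We thus have three test functions with disjoint supports, and $Q$ is negative definite on their span. This contradicts the min-max principle.
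\end{proof}

Taking the line of Lemma~\ref{lem:one} as the $x$-axis and moving the origin along it, we obtain

\begin{cor}\label{cor:lines}
There are Cartesian coordinates and a number $d\ge0$ such that \eqref{eq:gap} holds for every locally Lipschitz $F$ which vanishes on the line $y=0$, and also for every such $F$ which vanishes on both lines $x=\pm d$.
\end{cor}

\section{Construction of the Multipliers}

This Section does not involve $\Om$. We work in a plane with coordinates $(t,y)$; later $t$ will be $|x|-d$. Decimal fractions denote exact numbers unless followed by dots.

\begin{thm}\label{th:mult}
There are locally Lipschitz functions $F_1$, $F_2$, a Lipschitz function $k$ and a bounded vector field $\m=(m_1,m_2)$ with the following properties.
\begin{enumerate}
\item[(a)] $F_1(0,y)=0$ and $F_2(t,0)=0$.
\item[(b)] The field $k\m$ is Lipschitz in each half-plane $\pm t>0$. Its component $km_1$ is continuous and non-negative in the whole plane.
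\item[(c)] Almost everywhere,
\begin{equation}\label{eq:D}
D:=3.6\,k^2+|\nabla k+\m|^2-\diver(k\m)+\sum_{i=1}^2\bigl(|\nabla F_i|^2-8.1\,F_i^2\bigr)<0 .
\end{equation}
\end{enumerate}
\end{thm}

The proof reduces \eqref{eq:D} to inequalities in one variable, which we establish first. For $0\le s\le1$ let
\[
K(s)=(1-s)\Bigl(1-\frac s5\Bigr),\qquad q(s)=1-\frac{3s}{8},
\]
and put $\alpha=25/36$.

\begin{rem}
The function $\sqrt{2.4}\,r\,q(r^2)$ imitates the quotient $g(r)$ of Bessel functions used in \cite{AB92}, normalized by $g(1)=1$. The function $K(r^2)^2$ imitates the weight $1-g^2$ of \cite{SZ}. The constant $\alpha$ stretches the disk into an ellipse, as in \cite{HSZZ2}. No property of Bessel functions is needed below.
\end{rem}

We set
\begin{equation}\label{eq:B}
\begin{split}
B&=3.6\,K^2-8.1\cdot2.4\,sq^2\\
&=3.6-28.08s+21.204s^2-4.46175s^3+0.144s^4 .
\end{split}
\end{equation}
With each of the four linear functions
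\begin{align*}
N_1&=6-2.5s,& N_2&=5.08-2.1s,\\
N_3&=5.3-2s,& N_4&=4.74-1.74s
\end{align*}
we associate the polynomials
\begin{equation}\label{eq:UV}
\begin{split}
U_j&=2.4\,q^2-KN_j,\\
V_j&=4K'^2+2K'N_j-2KN_j'+N_j^2+9.6\,q'(q+sq').
\end{split}
\end{equation}

\begin{lem}\label{lem:poly}
The following polynomials are negative for $0<s\le1$:
\begin{align*}
P_1&=B+1.58K^2+\alpha U_1+U_2+\alpha sV_1,\\
P_2&=B+1.58K^2+\alpha U_1+U_2+sV_2,\\
P_3&=B+U_3+sV_3-0.71,\\
P_4&=B+U_4+sV_4+0.71-1.97(1-s)^3(1+s/10).
\end{align*}
\end{lem}

\begin{proof}
We have $K^2=1-2.4s+1.84s^2-0.48s^3+0.04s^4$. For $N_j=a-bs$, formulae \eqref{eq:UV} give
\begin{align*}
U_j&=(2.4-a)+(1.2a+b-1.8)s+(0.3375-0.2a-1.2b)s^2+0.2bs^3,\\
V_j&=(a^2-2.4a+2b+2.16)+(0.8a-2ab-1.14)s+(b^2-0.4b+0.64)s^2 .
\end{align*}
The coefficients, in increasing powers of $s$, are therefore
\[
\begin{array}{c|rrrr|rrr}
j&\multicolumn{4}{c|}{U_j}&\multicolumn{3}{c}{V_j}\\ \hline
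1&-3.6&7.9&-3.8625&0.5&28.76&-26.34&5.89\\
2&-2.68&6.396&-3.1985&0.42&19.9744&-18.412&4.21\\
3&-2.9&6.56&-3.1225&0.4&21.53&-18.1&3.84\\
4&-2.34&5.628&-2.6985&0.348&16.7316&-13.8432&2.9716
\end{array}
\]
Adding up, and rounding the coefficients of $P_1$ and $P_2$ upwards, we get
\begin{align*}
P_1&\le-0.017s-0.06s^2-0.36s^3+0.21s^4,\\
P_2&\le-0.015s-0.18s^2-0.24s^3+0.21s^4,\\
P_3&=-0.01(1-s)-0.0185s^2-0.22175s^3+0.144s^4,\\
P_4&=-0.0074s-0.6567s^2+0.23685s^3+0.341s^4 .
\end{align*}
It remains to use $s^4\le s^3\le s^2$.
\end{proof}

We also need solutions of two Riccati inequalities.

\begin{lem}\label{lem:W}
The function
\[
W(\tau)=\frac{0.7\,(1-\tau^2)}{1+2.55\,\tau+\tau^2}
\]
satisfies, for $0\le\tau<1$,
\begin{equation}\label{eq:W}
W^2-W'+\frac{2\tau(6-\tau^2)}{1-\tau^2}\,W\le2.275 .
\end{equation}
\end{lem}

\begin{proof}
Write $E=1+2.55\tau+\tau^2$. The right-hand side of \eqref{eq:W} minus the left-hand side, multiplied by $E^2$, equals
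\begin{multline*}
2.275E^2-0.49(1-\tau^2)^2-0.7(1-\tau^2)E'-1.4\tau(7-\tau^2)E\\
=\tau\bigl(0.4025-2.8818125\,\tau+4.6025\,\tau^2+5.355\,\tau^3+1.4\,\tau^4\bigr).
\end{multline*}
Since $5\tau^3\ge2\tau^2-0.2\tau$, the last bracket is at least $0.4-3.1\tau+6.6\tau^2$. This quadratic is positive, as its discriminant is $9.61-10.56<0$.
\end{proof}

Let $\omega=\sqrt{8.1}$ and $t_0=-\pi/(2\omega)$. For $t\le0$ define
\[
\theta(t)=\begin{cases}\cos^2\omega t,&t_0\le t\le0,\\ 0,&t\le t_0.\end{cases}
\]

\begin{lem}\label{lem:v}
There is a non-negative $C^1$ function $v$ on $(-\infty,0]$, vanishing for $t\le t_0$, such that
\begin{equation}\label{eq:v}
v'\ge1.97\,\theta+v^2,\qquad v(0)=\frac7{12}.
\end{equation}
\end{lem}

\begin{proof}
Let $J(t)=1.97\int_{t_0}^t\theta$. On $[t_0,0]$ we have
\[
J=\frac{1.97}{\omega}\Bigl(\frac\psi2-\frac{\sin2\psi}4\Bigr),\qquad\psi=\omega(t-t_0).
\]
Hence
\begin{gather*}
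J(0)=\frac{1.97\,\pi}{4\omega}=0.5436\ldots,\qquad
\int_{t_0}^0J=\frac{1.97}{\omega^2}\Bigl(\frac{\pi^2}{16}-\frac14\Bigr)<0.09,\\
\int_{t_0}^0J^2=\frac{1.97^2}{\omega^3}\Bigl(\frac{\pi^3}{96}-\frac{3\pi}{64}\Bigr)=0.0295\ldots
\end{gather*}
Put $v(t)=J(t)+\gamma\int_{t_0}^tJ^2$, where $\gamma$ is fixed by the condition $v(0)=7/12$. The values above show that $1.3<\gamma<1.4$. Since $J$ is non-negative and non-decreasing,
\[
0\le v\le(1+1.4\cdot0.09)J=1.126\,J .
\]
Thus $v^2\le1.3J^2\le\gamma J^2=v'-1.97\,\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mult}]
Extend $K$ and $q$ to $s\ge1$ by the constants $0$ and $5/8$. Put
\[
\xi=\tfrac56\max(t,0),\qquad s=\xi^2+y^2,
\]
and define
\begin{gather*}
k=K(s),\qquad F_2=\sqrt{2.4}\;y\,q(s),\\
F_1=\begin{cases}\sqrt{2.4}\;\xi\,q(s),&t\ge0,\\[2pt] \omega^{-1}\sqrt{0.71\,(1-\theta(t))},&t\le0.\end{cases}
\end{gather*}
On $[t_0,0]$ the function $F_1$ is a multiple of $\sin\omega t$, and for $t\le t_0$ it is constant. So these functions have the required regularity, (a) holds, and
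\begin{equation}\label{eq:F1}
|\nabla F_1|^2-8.1F_1^2=0.71\,\theta-0.71(1-\theta)\qquad(t<0).
\end{equation}

Where $s\ge1$ we set $\m=0$. Where $s<1$ we write $\rho=\sqrt{1-y^2}$ and $w=\rho\,W(\xi/\rho)$, and set
\[
\m=\begin{cases}
\Bigl(\frac56\,(\xi N_1+Kw),\ yN_2\Bigr),&t\ge0,\\[6pt]
\Bigl(K\rho\,v(t),\ y\bigl((1-\theta)N_3+\theta N_4\bigr)\Bigr),&t<0.
\end{cases}
\]
Here $K$ and $N_j$ are evaluated at $s$. The field $k\m$ vanishes at $s=1$. The gradients of $\rho$ and $w$ are $O(1/\rho)$, while $K\le\rho^2$. Hence $k\m$ is Lipschitz for $t>0$ and for $t<0$. Clearly $km_1\ge0$. Both limits of $km_1$ at $t=0$ equal $\frac7{12}K^2\rho$, because $\frac56W(0)=v(0)=\frac7{12}$. This proves (b).

We verify (c) in three regions.

\smallskip
{\bfseries The region $s>1$.} Here $k=0$, $\m=0$ and $2.4q^2=15/16$. For $t>0$ we have
\[
D=\tfrac{15}{16}(\alpha+1-8.1s)<0 .
\]
For $t<0$, by \eqref{eq:F1}, $D\le\frac{15}{16}(1-8.1s)+0.71<0$.

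\smallskip
{\bfseries The half-ellipse $s<1$, $t>0$.} We use
\[
|\nabla k+\m|^2-\diver(k\m)=|\nabla k|^2+\m\cdot\nabla k-k\diver\m+|\m|^2 .
\]
The terms of $D$ which contain $\partial_y$ or $m_2$ are
\begin{gather*}
k_y^2+m_2k_y-k\,\partial_ym_2+m_2^2=-KN_2+y^2\bigl(4K'^2+2K'N_2-2KN_2'+N_2^2\bigr),\\
(\partial_yF_1)^2+(\partial_yF_2)^2=2.4\bigl(q^2+4y^2q'(q+sq')\bigr).
\end{gather*}
Their sum is $U_2+y^2V_2$. The terms containing $\partial_t=\frac56\partial_\xi$ or $m_1$ are computed in the same way, and $Kw$ contributes an additional bracket:
\begin{equation}\label{eq:Dout}
D=B+\alpha(U_1+\xi^2V_1)+U_2+y^2V_2+\alpha K^2\Bigl(w^2-w_\xi+\frac{2\xi N_1w}{K}\Bigr).
\end{equation}
Let $\tau=\xi/\rho\in(0,1)$. Then $1-s=\rho^2(1-\tau^2)$, so that $s\ge\tau^2$. Since $N_1\le(6-s)(1-s/5)$, we get
\[
\frac{2\xi N_1w}{K}\le\frac{2\rho^2\tau\,(6-s)}{1-s}\,W(\tau)\le\frac{2\tau(6-\tau^2)}{1-\tau^2}\,W(\tau).
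\]
Also $w^2\le W(\tau)^2$ and $w_\xi=W'(\tau)$. By Lemma~\ref{lem:W}, the last term in \eqref{eq:Dout} is at most $2.275\,\alpha K^2\le1.58K^2$. Lemma~\ref{lem:poly} now gives
\[
D\le\frac{\xi^2}{s}P_1(s)+\frac{y^2}{s}P_2(s)<0 .
\]

\smallskip
{\bfseries The half-strip $s<1$, $t<0$.} Here $s=y^2$, and $k$ and $F_2$ do not depend on $t$. Denote by $U$, $V$ the expressions \eqref{eq:UV} with $N=(1-\theta)N_3+\theta N_4$ in place of $N_j$. The same calculation, together with \eqref{eq:F1}, yields
\[
D=B+U+sV+0.71\,\theta-0.71(1-\theta)+K^2(\rho^2v^2-\rho v').
\]
The expression $U+sV$ is the sum of $sN^2$ and terms which are affine in $N$. By convexity,
\[
U+sV\le(1-\theta)(U_3+sV_3)+\theta(U_4+sV_4).
\]
Since $\rho\le1$, \eqref{eq:v} gives $\rho^2v^2-\rho v'\le-1.97\,\theta\rho$. Finally, by Bernoulli's inequality, $1-s/5\ge(1-s)^{1/5}$ and $(1-s)^{-1/10}\ge1+s/10$, whence
\[
K^2\rho\ge(1-s)^{29/10}\ge(1-s)^3(1+s/10).
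\]
Altogether $D\le(1-\theta)P_3(s)+\theta P_4(s)$, which is negative for $y\ne0$.
\end{proof}

\section{The Estimate for the Third Eigenvalue}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\lam_3\ge\frac{13}4\lam_1$. After a dilation we may assume that $\lam_1=3.6$, so that $\lam_3-\lam_1\ge8.1$. Choose the coordinates and $d$ as in Corollary~\ref{cor:lines}. Substitute $t=|x|-d$ into the functions of Theorem~\ref{th:mult}, and denote the results by $\widetilde F_i$, $\widetilde k$, $\widetilde m_i$. Put
\[
\widetilde\m=\bigl(\sgn(x)\,\widetilde m_1,\ \widetilde m_2\bigr).
\]

By (a), $\widetilde F_1$ vanishes on the lines $x=\pm d$, and $\widetilde F_2$ on the line $y=0$. Hence
\begin{equation}\label{eq:f1}
\int\bigl(|\nabla\widetilde F_i|^2-8.1\,\widetilde F_i^{\,2}\bigr)u^2\ge0,\qquad i=1,2.
\end{equation}
By (b), the field $\widetilde k\widetilde\m$ is Lipschitz in each part of the plane cut out by the lines $x=0$ and $x=\pm d$. Its first component is continuous except on $x=0$, where its jump is $2(km_1)(-d,y)\ge0$. Lemma~\ref{lem:square} therefore gives
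\begin{equation}\label{eq:f2}
\int\Bigl(3.6\,\widetilde k^{\,2}+|\nabla\widetilde k+\widetilde\m|^2-\diver(\widetilde k\widetilde\m)\Bigr)u^2\ge0 .
\end{equation}
Adding \eqref{eq:f2} to the two inequalities \eqref{eq:f1}, we obtain
\[
\int D(|x|-d,y)\,u(x,y)^2\,dx\,dy\ge0 .
\]
This contradicts \eqref{eq:D}.
\end{proof}

\begin{rem}
Folding trial functions across a line is a familiar device for Neumann eigenvalues, see \cite{BH}. Here the fold produces a term supported on $x=0$, and the condition $km_1\ge0$ gives this term the right sign for every $d$.
\end{rem}

Together with \eqref{S} and the inequality $\lam_3\le\Lambda\lam_2$ (due to Ashbaugh and Benguria, see \cite{Ash}), Theorem~\ref{main} restricts the range of the first three eigenvalues as follows.

\begin{cor}
For every non-empty bounded open set in the plane,
\[
\frac{\lam_3}{\lam_1}\le\min\Bigl\{\Lambda\frac{\lam_2}{\lam_1},\ \frac{13}4,\ 2\Lambda-\frac{\lam_2}{\lam_1}\Bigr\}.
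\]
\end{cor}

The middle term is the smallest of the three when $1.29\le\lam_2/\lam_1\le1.82$.

\end{document}
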